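\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\stack}{stack}
\DeclareMathOperator{\astack}{astack}
\DeclareMathOperator{\clear}{clear}
\DeclareMathOperator{\aclear}{aclear}
\DeclareMathOperator{\estim}{estim}
\DeclareMathOperator{\dist}{d}
\newcommand{\mass}[1]{\lvert #1\rvert}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\title{The stacking number beyond trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Fairfax-Ball proved the formula conjectured by Csern\'ak and Soukup for the
stacking number of a tree. We extend it to all graphs obtained from a tree
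by doubling paths whose internal vertices have degree two. In particular
$\stack(C_{2n})=2^{n+1}-1$, which was known only under the Almost Stacked
Hypothesis. This hypothesis is the proposed extension of the tree theorem
to all connected graphs, and we disprove it, both for stacking and for
clearing. The stacking assertion fails for a bipartite graph on $20$
vertices that is one vertex deletion away from a forest, and its error can
grow linearly with the order. We also show that the stacking assertion is
always correct up to a factor logarithmic in the order.
\end{abstract}
\maketitle

\section{Introduction}
In graph pebbling, a move spends two pebbles at a vertex to create one at a
neighbour. A configuration is \emph{stackable} if some sequence of moves
leaves exactly one vertex occupied. Csern\'ak and Soukup~\cite{cs} defined
the stacking number $\stack(G)$ of a connected graph as the least $t\ge2$
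for which all configurations of $t$ pebbles are stackable. For
nonbipartite $G$, the clearing number $\clear(G)$ is defined in the same
way, the goal being to leave a single pebble.

For a tree $T$ with $L\ge2$ leaves, write
\begin{equation}\label{eq:estim}
 E_T(r)=1+L+\sum_{\deg(v)>1}\deg(v)2^{\dist(r,v)},\qquad
 \estim(T)=\max_{r\in V(T)}E_T(r).
\end{equation}
Fairfax-Ball~\cite{fb} proved the conjecture of~\cite{cs} that
$\stack(T)=\estim(T)$. Our first result carries this formula to graphs with
arbitrarily many cycles. A \emph{thread} of $T$ is a path of length at
least two whose internal vertices have degree two. To form a
\emph{doubling} of $T$, choose any edge-disjoint threads and join the ends
of each by a new path of the same length. Every tree is a doubling of
itself, and $C_{2n}$ is a doubling of the path $P_{n+1}$.

\begin{theorem}\label{thm:double}
If $G$ is a doubling of a tree $T$ with at least two vertices, then
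\[
 \stack(G)=\estim(T).
\]
Any configuration with at least this many pebbles can be stacked at each
of its occupied vertices. In particular, $\stack(C_{2n})=2^{n+1}-1$ for all
$n\ge2$.
\end{theorem}

The conjectured generalization of the tree theorem to all graphs is the
Almost Stacked Hypothesis of~\cite{cs,ash}. A configuration is \emph{almost
stacked} if at most one vertex has more than one pebble. Define
$\astack(G)$ and $\aclear(G)$ like $\stack(G)$ and $\clear(G)$, but testing
only almost stacked configurations. The hypothesis asserts that
$\stack=\astack$ and $\clear=\aclear$. Csern\'ak and Soukup~\cite{ash}
report that it holds for graphs with at most seven vertices, and they
derive from it the formulas for trees and for even cycles. Both of its
assertions are false.

\begin{theorem}\label{thm:counter}
For each $k\ge1$ there is a connected bipartite graph $G_k$ on $14k+6$
vertices, which becomes a forest when one vertex is deleted, such that
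\[
 \astack(G_k)\le1478k+94,\qquad \stack(G_k)\ge1479k+94.
\]
Attaching a triangle gives a graph $G_k'$ with
$\aclear(G_k')<\clear(G_k')$ whenever $k\ge1920$.
\end{theorem}

The error in the stacking assertion is nevertheless limited. Let $\beta(G)$
be the maximum of $\sum_{v\in I}2^{\dist(r,v)}$ over all vertices $r$ and
independent sets $I$.

\begin{theorem}\label{thm:general}
Every connected graph $G$ on $\nu\ge2$ vertices satisfies
\[
 \astack(G)\le\stack(G)\le\nu+32\beta(G)
 \le\bigl(128\lceil\log_2\nu\rceil+33\bigr)\astack(G).
\]
\end{theorem}

The proofs work with unordered sets of moves, which is justified by a
theorem of Milans and Clark~\cite{mc}. On an even cycle we cut at a median
of the configuration and estimate the two sides by the branch messages
of~\cite{fb}. A weighted telescoping sum, related to the weighted
cancellation in~\cite{fb}, then assembles the blocks of a doubling; the
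upper bound for trees is not assumed. The counterexample uses a vertex at
which several routes have to merge. Parity at that vertex makes a pile of
three on an adjacent leaf as costly to remove as any arrangement of single
pebbles.

Exponential vertex weights are standard in pebbling. Their use for
stacking, the invariant modulo three and the folding argument for lower
bounds come from~\cite{cs,ash}. The Almost Stacked Hypothesis was modelled
on Sj\"ostrand's cover pebbling theorem~\cite{sj}, whose greedy proof we
adapt in Section~\ref{sec:general}.

\section{Configurations and plans}
Graphs are finite, simple and connected, with at least two vertices. The
\emph{mass} $\mass C$ of a configuration is its number of pebbles. We use
three facts about thresholds: every configuration of mass at least
$\stack(G)$ is stackable~\cite{ash,fb}; $\stack(P_n)=2^n-1$ for
$n\ge2$~\cite{cs}; and a nontrivial tree $T$ has a nonstackable
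configuration of mass $\estim(T)-1$~\cite{ash,fb}.

A \emph{plan} is a finite multiset of moves $u\to v$. Let $\inn(v)$ and
$\out(v)$ count its moves into and out of $v$, and say that $v$
\emph{fires} if $\out(v)>0$. The \emph{flux} at $v$ is $\inn(v)-2\out(v)$,
and the \emph{cost} at $v$ is its negative. For an integer vector $x$ on
the vertices, the \emph{balance} $b(v)$ is $x(v)$ plus the flux at $v$.
The plan \emph{gathers $x$ to $z$} if $b(v)=0$ for all $v\ne z$ and every
firing vertex is joined to $z$ by a directed path of moves. Its
\emph{yield} is then $b(z)$.

\begin{lemma}[Ordering a plan]\label{lem:order}
A configuration is stackable at $z$ if and only if some plan gathers it to
$z$ with positive yield.
\end{lemma}
\begin{proof}
In a stacking sequence, the pebble created by a move either lies in the
final stack or is spent by a later move. This gives the directed paths.
Conversely, the Orderability Characterization of~\cite{mc} says that a plan
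can be ordered legally if all balances are nonnegative and each sink strong
component, other than an isolated vertex, contains a vertex of positive
balance. Here every such component contains $z$.
\end{proof}

We recall the messages of~\cite{fb}. Put $F(x)=2x-3$ for $x\le1$,
$F(x)=x/2$ for even $x\ge2$, and $F(x)=(x-3)/2$ for odd $x\ge3$. In a tree
rooted at $z$, the \emph{input} at $v$ is $C(v)$ plus the messages of the
children of $v$. The message of $v\ne z$ is $F$ of its input if its subtree
is occupied; an empty subtree contributes $0$. By
\cite[Theorems 3.1 and 3.3]{fb}, each subtree can be gathered to its parent
with flux equal to its message, and $C$ is stackable at $z$ exactly when
the input at $z$ is positive. Since $F(x)\ge-1$ for $x\ge1$, induction from
the leaves gives the following.
\begin{equation}\label{eq:degree}
 \begin{gathered}
 \text{If $C(v)\ge\deg(v)$ for all $v\ne z$,}\\
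 \text{then the tree can be gathered to $z$ at cost at most $\deg(z)$.}
 \end{gathered}
\end{equation}

We also use \emph{deliveries}. If $2^d$ pebbles lie on a path of length at
most $d$ that ends at $v$, then one pebble can be brought to $v$ by moves
towards $v$; see~\cite{chung}. Keeping only the moves that contribute to
this pebble, we spend at most $2^d$ pebbles and leave all others in place.

Now let $G$ be bipartite and fix a vertex $r$. Give a move $u\to v$ the
\emph{price} $2^{\dist(r,v)}$ if it goes towards $r$, and price $0$
otherwise. A plan of total price $\Pi$ satisfies
\begin{equation}\label{eq:price}
 \sum_v2^{\dist(r,v)}b(v)=\sum_v2^{\dist(r,v)}x(v)-3\Pi.
\end{equation}
Call $C$ \emph{neutral} if $\sum_v2^{\dist(r,v)}C(v)\equiv0\pmod3$. This
does not depend on $r$.

\begin{lemma}[Changing the target]\label{lem:target}
Let $C$ be a configuration on a bipartite graph $G$, with $C(z)>0$.
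\begin{enumerate}
\item If $C$ is neutral and stackable, then some plan gathers it to $z$
with yield $3$.
\item If $\mass C\ge\stack(G)$, then $C$ is stackable at $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a plan gathering $C$ to some $t$ with positive yield.
By~\eqref{eq:price} the yield is a multiple of $3$. For a neighbour $v$ of
$t$, adding the moves $t\to v$, $t\to v$, $v\to t$ lowers it by $3$, so we
may assume that it equals $3$. If $z\ne t$, then $z$ fires, and the plan
contains a simple directed path from $z$ to $t$. Reverse one copy of each
move on this path. A reversal transfers $3$ units of balance from the head
of the move to its tail, so now $b(z)=3$ and all other balances vanish.
Each firing vertex reaches $z$ by following its old route until it first
meets the reversed path.

(2) Add $j\in\{0,1,2\}$ pebbles at $z$ to make $C$ neutral. The result is
stackable, and the plan from (1) gathers $C$ itself to $z$ with yield
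$3-j>0$.
\end{proof}

\section{Arm costs and even cycles}
An \emph{arm} of length $j$ at $p$ is a path $p,v_1,\dots,v_j$. Its mass is
the number of pebbles on $v_1,\dots,v_j$, and its cost is minus its message
to $p$. The next two lemmas play the roles of the Pullback and Pushforward
Lemmas of~\cite{ash}, which treat arms with at most one pebble per vertex.

\begin{lemma}[Pulling back]\label{lem:arm}
The cost $\kappa$ of an arm of length $j$ and mass $\sigma$ satisfies
\[
 \kappa\le\max\{0,\,2^{j+1}-2-\sigma\},\qquad
 \kappa\le\max\{3,\,2^{j+1}-1-2\sigma\},\qquad \kappa\ne2.
\]
\end{lemma}
\begin{proof}
Assume $\sigma>0$, since otherwise $\kappa=0$. Place
$y=\max\{1,2^{j+1}-1-\sigma\}$ pebbles on $p$. Lemma~\ref{lem:target}(2)
for $P_{j+1}$ gives $y-\kappa\ge1$, which is the first bound. Applying that
bound to the arm at $v_1$ shows that the input at $v_1$ is at least
$x_0=\min\{0,\sigma-2^j+2\}$. Its message is therefore at least $2x_0-3$,
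which is the second bound. Finally, $F$ omits the value $-2$.
\end{proof}

\begin{lemma}[Pushing forward]\label{lem:push}
Let $n\ge2$ and $N=2^n$. Suppose that the path $p,v_1,\dots,v_{n-1},q$ has
$M\le N$ pebbles on its internal vertices. There is a plan on this path
with one move into $q$ and none out of $q$, in which each $v_i$ has balance
zero and each firing $v_i$ reaches $p$ or $q$, and whose cost $\kappa$ at
$p$ is at most $N-M$. If $M\ge N/2$, then also $\kappa\le3$ and
$\kappa\ne2$.
\end{lemma}
\begin{proof}
Write $v_0=p$ and $v_n=q$. Set $f_n=1$ and $f_i=2f_{i+1}-C(v_i)$ for
$1\le i<n$. If all $f_i$ are positive, take $f_i$ moves $v_{i-1}\to v_i$
for each $i$. The cost is $2f_1=N-\sum_{0<i<n}2^iC(v_i)\le N-2M$. As this
is positive, $M<N/2$ in this case.

Otherwise let $s$ be the largest index with $f_s\le0$, and take those moves
only for $i>s$. They use all pebbles beyond $v_s$ and $2f_{s+1}\le C(v_s)$
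pebbles at $v_s$. Since $2f_{s+1}=2^{n-s}-\sum_{s<i<n}2^{i-s}C(v_i)$, they
use at most $2^{n-s}$ pebbles in total. What remains is an arm of length
$s$ and mass at least $M-2^{n-s}$, which we gather to $p$. For
$1\le s\le n-1$ we have
\[
 2^{s+1}+2^{n-s}\le N+2,\qquad 2^s+2^{n-s}\le N/2+2.
\]
Lemma~\ref{lem:arm} now gives $\kappa\le N-M$,
$\kappa\le\max\{3,N+3-2M\}$ and $\kappa\ne2$.
\end{proof}

\begin{proposition}[Even cycles]\label{prop:cycle}
Let $n\ge2$ and $N=2^n$. Every configuration of mass $2N-1$ on $C_{2n}$ is
stackable.
\end{proposition}
\begin{proof}
Call a set of $n$ consecutive vertices \emph{heavy} if it carries at least
$N$ pebbles. Exactly one of two complementary such sets is heavy. Hence we
can label the cycle
\[
 p,\ v_1,\dots,v_{n-1},\ q,\ v'_{n-1},\dots,v'_1
\]
so that $\{p,v_1,\dots,v_{n-1}\}$ is heavy and $\{v_1,\dots,v_{n-1},q\}$ is
not. Let $M$ and $M'$ be the masses of the two sides $\{v_i\}$ and
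$\{v_i'\}$, and put $P=C(p)$ and $Q=C(q)$. Then $M+Q\le N-1$ and
$M'+Q\le N-1$. These conditions are symmetric, so assume $M\ge M'$. If
$M'=0$, the configuration lies on a copy of $P_{n+1}$ and is stackable.
Assume $M'\ge1$, and set $e=N-1-M'-Q$. Then
\begin{equation}\label{eq:median}
 e\ge0,\qquad N-M\ge Q+1,\qquad P=N-M+e.
\end{equation}

The \emph{basic plan} is as follows. If $Q$ is even, gather the first side
to $p$ as an arm. If $Q$ is odd, apply Lemma~\ref{lem:push} to that side.
In either case $q$ then makes $\lceil Q/2\rceil$ moves to $v'_{n-1}$, and
the second side is gathered to $p$ as an arm. The costs $\kappa,\kappa'$ of
the two sides at $p$ satisfy
\begin{equation}\label{eq:basic}
 \kappa\le N-M,\qquad \kappa'\le\max\{0,\,e-1+\lfloor Q/2\rfloor\}.
\end{equation}
For even $Q$ we have the better bound $\kappa\le\max\{0,N-M-2\}$. If
$M\ge N/2$, then $\kappa\le3$ and $\kappa\ne2$ for either parity. By
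Lemma~\ref{lem:order}, the basic plan succeeds if $\kappa+\kappa'<P$.

\emph{Case 1: $Q\in\{0,2,4\}$.} For $Q=0$ we have $\kappa\le N-M-1$ and
$\kappa'\le e$. For $Q=2,4$ we have $\kappa\le N-M-2$ and $\kappa'\le e+1$.

\emph{Case 2: $Q=1$.} If $e\ge1$, then $\kappa'<e$ and~\eqref{eq:basic}
suffices. If $e=0$, then $M=M'=N-2\ge N/2$ and $P=2$. Thus $\kappa\le1$ and
$\kappa'\le0$.

\emph{Case 3: $Q\ge3$ and $M\ge N/2$.} Here
$\kappa+\kappa'\le e+2+\lfloor Q/2\rfloor<e+Q+1\le P$.

In the remaining cases $M<N/2$, and $Q=3$ or $Q\ge5$. Since $M'+Q\ge4$, we
have $N\ge8$.

\emph{Case 4: $Q=3$ and $v'_{n-1}$ is empty.} The basic plan puts two
pebbles on $v'_{n-1}$, which send one to $v'_{n-2}$. An arm of length $n-2$
and mass $M'+1$ remains, so $\kappa'\le\max\{0,N/2-3-M'\}$. This is less
than $e=N-4-M'$, because $e\ge N/2-3\ge1$. So~\eqref{eq:basic} suffices.

\emph{Case 5: $Q\ge5$, or $Q=3$ and $v'_{n-1}$ is occupied.} Instead of the
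basic plan, use the spanning path obtained by deleting $v_{n-2}v_{n-1}$,
rooted at $p$. Its short arm has length $n-2$ and costs at most $N/2-3$. On
the long arm, the input at $q$ is some $y\ge Q-1$. Thus $F(y)\ge0$ and
$2F(y)\ge Q-4$, and $C(v'_{n-1})+F(y)\ge1$. The long arm therefore has the
same message as the second side would have with $F(y)$ further pebbles on
$v'_{n-1}$. By the second bound of Lemma~\ref{lem:arm}, its cost is at most
\[
 \max\{3,\,N-1-2M'-Q+4\}=\max\{3,\,e+4-M'\}\le e+3.
\]
The total cost is at most $N/2+e$, which is less than $P$
by~\eqref{eq:median}.
\end{proof}

\section{The formula for doubled trees}
A \emph{block of length $n$} is a single edge if $n=1$, and a cycle
$C_{2n}$ if $n\ge2$. Its \emph{poles} $a,h$ are two vertices at distance
$n$. Throughout this section we write
\[
 N=2^n,\qquad c=3(N-1).
\]
Proposition~\ref{prop:cycle}, the value $\stack(P_2)=3$ and
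Lemma~\ref{lem:target}(2) give the following.
\begin{equation}\label{eq:block}
 \begin{gathered}
 \text{On a block, every configuration of mass at least $2N-1$}\\
 \text{is stackable at each occupied vertex.}
 \end{gathered}
\end{equation}

\begin{lemma}[Flux through a block]\label{lem:block}
Consider a block of length $n$ with poles $a,h$.
\begin{enumerate}
\item Let $a$ carry an arbitrary integer $x$, and let $\mu$ pebbles lie on
the vertices other than the poles. Some plan gathers this vector to $h$,
contains a directed path from $a$ to $h$, and has flux at $h$ at least
\[
 \min\{Nx+\mu-c,\ \ x+\mu-c,\ \ (x+\mu-c)/N\}.
\]
\item Any configuration of $M$ pebbles on the vertices other than $h$ can
be gathered to $h$ with flux at least $\min\{M-2N+2,\ (M-c)/N\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each part let $\phi$ be the ceiling of the stated minimum, and put the
integer $y=1-\phi$ on $h$. It suffices to obtain positive yield. We first
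use deliveries to reach a nonnegative vector of mass at least $2N-1$ in
which $h$ is occupied, and in (1) also $a$. Adding the plan given
by~\eqref{eq:block} then finishes the proof, including the requirement on
directed paths.

Deliveries are paid from a pool of the initial pebbles. A pool of at least
$2N-1$ pebbles has at least $N$ on one $a$--$h$ geodesic. It can therefore
deliver a pebble to either pole by spending at most $N$.

(1) The choice of $y$ gives
\[
 y+Nx+\mu>c,\qquad y+x+\mu>c,\qquad Ny+x+\mu>c.
\]
If $x,y\ge1$, the middle inequality shows that no deliveries are needed. If
$x\le0<y$, set aside one pebble at $h$. The other pebbles form a pool of at
least $3N-3+N|x|$. This pays for $|x|+1$ deliveries to $a$, since
$3N-3\ge2N-1$, and at least $2N-3$ pebbles remain in it. With one pebble at
each pole, the mass is at least $2N-1$. The case $y\le0<x$ is symmetric.

If $x,y\le0$, then $\mu>0$, so $n\ge2$. Averaging the two outer
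inequalities gives $\mu\ge3N-2+N(|x|+|y|)/2$. All of these pebbles are
within distance $n-1$ of both poles. While at least $N-1$ remain, one side
has at least $N/2$, so a delivery to either pole spends at most $N/2$. Make
$|x|+1$ deliveries to $a$ and $|y|+1$ to $h$. At least $2N-2$ pebbles
remain in the pool.

(2) Now $y+M\ge2N-1$ and $Ny+M>c$. If $y\ge1$, no deliveries are needed.
Otherwise $M\ge3N-2+N|y|$. After $|y|+1$ deliveries to $h$, there is one
pebble at $h$ and there are at least $2N-2$ in the pool.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Folding each new path onto its thread is a homomorphism $G\to T$ that fixes
$T$. It sends stacking sequences to stacking sequences. A nonstackable
configuration on $T$ is thus nonstackable on $G$, and
$\stack(G)\ge\estim(T)$.

For the upper bound, let $\mass C\ge\estim(T)$. Replace each chosen thread
of $T$ by a single edge, obtaining a tree $K$ with the same leaves. Each
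edge of $K$ corresponds to a block of $G$ whose poles are its ends. If $K$
has one edge, then $\estim(T)\ge2N-1$ and~\eqref{eq:block} applies.
Otherwise root $K$ at a nonleaf $z$.

Process the edges of $K$ from the leaves towards $z$. Consider a block with
child pole $a$ and parent pole $h$. If $a$ is a leaf of $K$, apply
Lemma~\ref{lem:block}(2), using the empty plan when $M=0$. Otherwise apply
Lemma~\ref{lem:block}(1) with $x=x_a$, the sum of $C(a)$ and the fluxes
from the blocks below $a$. The union of these plans gathers $C$ to $z$. We
must show that its yield $Y$ is positive.

Choose weights $A_v>0$ on $V(K)$ as follows. In case (1), let $A_a/A_h$ be
$N$, $1$ or $1/N$ according to which term attains the minimum. In case (2),
let it be $1$ or $1/N$ in the same way, taking $1$ if $M=0$. For the block
of an edge $e$, define
\[
 \tau_e=\begin{cases}
 \min\{A_a,A_h\}(\mu-c)&\text{in case (1)},\\
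 0&\text{in case (2) with }M=0,\\
 A_h(M-2N+2)&\text{in case (2) with }M>0\text{ and ratio }1,\\
 A_a(M-c)&\text{in case (2) with ratio }1/N.
 \end{cases}
\]
Then $A_h$ times the flux is at least $A_ax_a+\tau_e$ in case (1), and at
least $\tau_e$ in case (2). Telescoping gives
\begin{equation}\label{eq:telescope}
 A_zY\ge\sum_{v\text{ nonleaf of }K}A_vC(v)+\sum_e\tau_e.
\end{equation}
Scale so that the least weight is $1$. Choose $r$ with $A_r=1$, taking a
nonleaf if possible. Then $1\le A_v\le2^{\dist_T(r,v)}$ for all $v\in V(K)$.

Let $\delta$ be the distance in $T$ from $r$ to the nearer end of $e$. Put
$\varepsilon_e=(2N-3)2^\delta+1$ if the farther end is a leaf, and
$\varepsilon_e=c\,2^\delta$ otherwise. Grouping the sum
in~\eqref{eq:estim} by edges shows that $\sum_e\varepsilon_e=E_T(r)-1$. We
claim that $\tau_e\ge\mu-\varepsilon_e$ in case (1) and
$\tau_e\ge M-\varepsilon_e$ in case (2).

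In case (1) this follows from $1\le\min\{A_a,A_h\}\le2^\delta$, and
$\varepsilon_e=c\,2^\delta$ because neither end is a leaf. In case (2) it
is trivial for $M=0$. If $a=r$, the ratio is $1/N$ by the choice of $r$,
and $\tau_e=M-c=M-\varepsilon_e$. Otherwise $A_h\le2^\delta$, and $\tau_e$
equals
\[
 A_h(M-1)-A_h(2N-3)\qquad\text{or}\qquad A_a(M-1)-A_h(3N-4)/N.
\]
Both are at least $M-\varepsilon_e$, since $(3N-4)/N\le2N-3$ for $N\ge2$.

Hence~\eqref{eq:telescope} gives $A_zY\ge\mass C-E_T(r)+1>0$, and $C$ is
stackable. The assertion about occupied vertices is
Lemma~\ref{lem:target}(2).
\end{proof}

\section{An obstruction with several piles}
Let $\Gamma$ be the graph on the $15$ vertices $h,s,w$ and $u_i,z_i,w_i$
$(1\le i\le4)$, with edges
\[
 hu_i,\qquad u_iz_i,\qquad z_is,\qquad z_iw_i\quad(1\le i\le4),\qquad sw.
\]
Thus $h$ and $s$ are joined by four paths of length three, and $s$ and each
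$z_i$ have one pendant leaf. The graph is bipartite of diameter $4$, and
$\Gamma-h$ is a tree. Take prices with respect to $h$. The moves of
positive price are these:
\[
 \begin{array}{c|ccccc}
 \text{move}&u_i\to h&z_i\to u_i&s\to z_i&w_i\to z_i&w\to s\\ \hline
 \text{price}&1&2&4&4&8
 \end{array}
\]
By~\eqref{eq:price}, a plan gathering a vector $D$ on $\Gamma-h$ to $h$ has
cost
\begin{equation}\label{eq:gadget}
 3\Pi-\sum_v2^{\dist(h,v)}D(v).
\end{equation}
Let $D^*$ have three pebbles on $w$, one on each $w_i$, and no others.

\begin{lemma}[Seven expensive pebbles]\label{lem:seven}
Every plan on $\Gamma$ that gathers $D^*$ to $h$ has cost at least $46$.
\end{lemma}
\begin{proof}
Each $w_i$ fires. If $w$ fires $q$ times, it receives $2q-3$ pebbles, so
$q\ge2$. Consequently $s$ and all $z_i$ fire and must reach $h$. Let
$o\ge1$ count the moves from $s$ to the $z_i$. Let $e\ge1$ count the
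indices $i$ for which both $z_i\to u_i$ and $u_i\to h$ occur. Each of the
other $4-e$ vertices $z_i$ must fire to $s$. By the balance at $s$, the
number of moves from the $z_i$ to $s$ is $2o+3q-6$. Therefore
\[
 2o+3q-6\ge4-e,\qquad \Pi\ge16+8q+4o+3e.
\]
If $q\ge3$, then $\Pi\ge47$. If $q=2$, then $o\ge2$ or $e\ge2$, so
$\Pi\ge42$. The sum in~\eqref{eq:gadget} is $80$, and
$3\cdot42-80=46$.
\end{proof}

\begin{lemma}[Single pebbles]\label{lem:single}
Let $D$ be a configuration on $\Gamma-h$ with values in $\{0,1\}$. It can
be gathered to $h$ at cost at most $46$, and at cost at most $45$ if
$\mass D>6$.
\end{lemma}
\begin{proof}
For each occupied leaf take one move in each direction along its edge. This
empties the leaf and lowers its neighbour by one. It remains to gather the
vector with values
\[
 x=D(s)-D(w)\ \text{ at }s,\qquad x_i=D(z_i)-D(w_i)\ \text{ at }z_i,
 \qquad D(u_i)\ \text{ at }u_i,
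\]
by a plan in which $s$ and all $z_i$ fire. Here $x,x_i\in\{-1,0,1\}$.

Put $e=x+2$. Take the moves $z_i\to u_i$ and $u_i\to h$ for $i\le e$, the
move $z_i\to s$ for $i>e$, and the move $s\to z_1$. The balance at $s$ is
$x+(4-e)-2=0$. Balance $z_1$ by $1-x_1\ge0$ moves from $u_1$, and each
other $z_i$ by $2-x_i\ge1$ moves from $u_i$. Now each $u_i$ fires at least
once, starts with at most one pebble and receives at most one from $z_i$.
So it can be balanced by a nonnegative number of moves from $h$. All firing
vertices reach $h$. The price of these moves, leaving out the leaf moves,
is $4+3e$. By~\eqref{eq:gadget} the cost is
\[
 30+x-4\sum_ix_i-2\sum_iD(u_i).
\]
For $x=-1$ this is at most $45$. For $x=0$ it is at most $46$, and equality
requires all $x_i=-1$ and all $D(u_i)=0$, which forces $\mass D\le6$. For
$x=1$ and $x_1\ge0$ it is at most $43$.

If $x=1$ and $x_1=-1$, use $e=1$ instead, with two moves $s\to z_1$ and one
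move $u_1\to z_1$, and balance the other vertices as before. The price is
$11$, so the cost is at most $33-8+16=41$.
\end{proof}

Form $G_k$ from $k$ copies of $\Gamma$ by identifying their vertices $h$,
and attach at $h$ a path of length five, the \emph{tail}, ending at $r$.
Form $G_k'$ by also attaching a triangle at $h$, with two new vertices. The
graph $G_k$ is bipartite, has $14k+6$ vertices, and $G_k-h$ is a forest.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{A nonstackable configuration.} Put $D^*$ on every copy of $\Gamma-h$
and $R=1472k+93$ pebbles on $r$. The mass is $1479k+93$. The configuration
is neutral, since $R+32\cdot80k=4032k+93$ is divisible by $3$. If it were
stackable, Lemma~\ref{lem:target}(1) would give a plan gathering it to $r$
with yield $3$. The moves in each copy gather $D^*$ to the cut vertex $h$,
so together the copies cost at least $46k$ at $h$. Every edge of the tail
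carries a move towards $r$, so the moves on the tail have price at least
$31$ with respect to $r$. Applying~\eqref{eq:price} to the tail bounds the
yield by
\[
 R-32\cdot46k-3\cdot31=0,
\]
a contradiction. Hence $\stack(G_k)\ge1479k+94$.

\emph{Almost stacked configurations.} Let $C$ be almost stacked, with
$\mass C\ge1478k+94$. First suppose that its large pile is on the tail,
possibly at $h$. Let $D_j$ be the restriction of $C$ to the $j$th copy of
$\Gamma-h$. Put $c_j=46$ if $\mass{D_j}\le6$, and $c_j=45$ otherwise. As
$\mass{D_j}\le14$, in both cases
\[
 32c_j+\mass{D_j}\le1478.
\]
So the tail has at least $32\sum_jc_j+94$ pebbles. Make $\sum_jc_j+1$
deliveries to $h$, and reserve $\sum_jc_j$ of the delivered pebbles to pay
for the plans of Lemma~\ref{lem:single}. The unreserved configuration on
the tail occupies $h$ and has mass at least $63=\stack(P_6)$. By
Lemma~\ref{lem:target}(2) it can be gathered to $h$ with positive yield.
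Thus $C$ is stackable.

Next suppose that the pile is in a copy of $\Gamma-h$. It has at least
$1464k+89$ pebbles. Take a spanning tree of this copy of $\Gamma$; its
degrees sum to $28$. From the pile, deliver to each vertex as many pebbles
as its degree in that tree, and deliver $46(k-1)+62$ more to $h$. This
spends at most $16(46k+44)\le1464k+89$ pebbles. Now gather this copy
by~\eqref{eq:degree}, the other copies by Lemma~\ref{lem:single}, and the
tail, at cost at most $61$, by Lemma~\ref{lem:arm}. The yield is positive.
Hence $\astack(G_k)\le1478k+94$.

\emph{Clearing.} Consider an almost stacked configuration of mass
$1478k+192$ on $G_k'$. If its pile is in $G_k$, then $G_k$ carries at least
$96$ pebbles more than were needed above. These pay for three more
deliveries to $h$, so we can gather $G_k$ to $h$ with yield at least $4$.
If the pile is on a new vertex, moving it to $h$ supplies more than
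$46k+65$ pebbles, and the same conclusion holds. At least four pebbles on a
triangle can be cleared, since $\clear(K_3)=4$~\cite{cs}. So
$\aclear(G_k')\le1478k+192$.

For $k\ge2$, put $D^*$ on every copy and $32(46(k-1)-8)$ pebbles on $r$.
Suppose that a plan gathers this configuration to some vertex with positive
yield. At least $k-1$ copies of $\Gamma-h$ miss that vertex, and each has
flux at most $-46$ at $h$. Since moves do not increase mass, the remaining
copy has flux at most $7$ and the triangle has flux at most $0$.
By~\eqref{eq:price}, the tail has flux at most $46(k-1)-8$. The balance at
$h$ is then negative, a contradiction. Therefore
$\clear(G_k')\ge\stack(G_k')\ge1479k-1727$, which exceeds $1478k+192$ for
$k\ge1920$.
\end{proof}

\section{The arbitrary-graph bound}\label{sec:general}
The first inequality of Theorem~\ref{thm:general} is immediate. Write
$\beta=\beta(G)$. The other two are the following propositions.

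\begin{proposition}[Gathering on a dominating tree]
Every configuration of mass $\nu+32\beta$ is stackable.
\end{proposition}
\begin{proof}
We use the construction of Duchet and Meyniel~\cite{dm}. Start with
$I=\{z\}$ for any vertex $z$. While some vertex is at distance two from
$I$, add it to $I$ and record a path of length two from it to an earlier
member. The final set $I$ is independent and dominating. Let $D$ consist of
$z$ and the vertices of the recorded paths, and let $T$ be a spanning tree
of their union. Charging each path to its later end gives, for every $r$,
\[
 \sum_{v\in D}2^{\dist(r,v)}\le3\beta,\qquad
 2^{\dist(r,z)}+\sum_{v\in D}\deg_T(v)2^{\dist(r,v)}\le9\beta.
\]

Let every vertex outside $D$ fire into $D$ until it has at most one pebble.
Now $D$ has at least $16\beta$ pebbles. Partition the occupied vertices
outside $D$ into as few paths of $G$ as possible. Their first vertices are
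independent, since otherwise two paths could be joined. Place a demand of
$\deg_T(v)$ at each $v\in D$, one more at $z$, and, for each path, two more
at a neighbour in $D$ of its first vertex. The total demand $w$ satisfies
\begin{equation}\label{eq:demand}
 \sum_vw(v)2^{\dist(r,v)}\le13\beta\qquad\text{for every }r.
\end{equation}

We meet the demands greedily, following Sj\"ostrand~\cite{sj}. A vertex
$f\in D$ can pay for one unit at $u$ with $2^{\dist(f,u)}$ of its own
unspent pebbles. Always make a cheapest available payment, and set the
delivered pebble aside. Let $r$ be the vertex that makes the last payment.
That payment was available throughout, so no earlier payment was more
expensive. If an earlier payment at $u$ had cost more than
$2^{\dist(r,u)}$, then $r$ could have made it more cheaply, contrary to the
rule. By~\eqref{eq:demand}, at most $13\beta$ pebbles are spent. If a
demand at $v$ were left unmet, fewer than
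$\sum_{f\in D}2^{\dist(f,v)}\le3\beta$ pebbles would be unspent. This is
impossible, so all demands are met.

Use the two pebbles assigned to each path to send one to its first vertex.
Successive moves along the path empty it and return a pebble to $D$.
Finally,~\eqref{eq:degree} stacks $T$ at $z$.
\end{proof}

\begin{proposition}[Obstructions on one level]
We have $\astack(G)>\nu$ and
$\beta\le(4\lceil\log_2\nu\rceil+1)\astack(G)$.
\end{proposition}
\begin{proof}
Single pebbles on $t$ vertices, $2\le t\le\nu$, admit no move. Hence
$\astack(G)>\nu$. Let $J$ be a nonempty independent set whose vertices are
all at distance $j\ge1$ from $r$. Put $R\ge1$ pebbles on $r$ and one on
each vertex of $J$. If $|J|=1$ and $R<2^j$, no pebble can reach $J$, and
the configuration is not stackable. Applied to a diametral pair, this gives
$\astack(G)>2^{\operatorname{diam}(G)}$.

In general, weight each $v\notin J$ by $2^{\min\{\dist(r,v),\,j-1\}}$.
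Moves avoiding $J$ do not increase the weighted mass outside $J$. The moves
at $u\in J$ lower it by $2^{j-1}(2\inn(u)-\out(u))$. Since
$2\out(u)\le\inn(u)+1$, this is nonnegative, and it is at least $2^{j-1}$
if $u$ is emptied. So stackability requires $R\ge(|J|-1)2^{j-1}$. Together
with the preceding bounds, this gives $|J|2^j\le4\astack(G)$, which also
holds for $j=0$.

Now take $r$ and $I$ attaining $\beta$, and split $I$ by distance from $r$.
The top $\lceil\log_2\nu\rceil$ distances contribute at most $4\astack(G)$
each. All lower distances together contribute at most
$2^{\operatorname{diam}(G)}$, because $|I|\le\nu$.
\end{proof}

\section{Verification and scope}
Unlike the tree theorem in~\cite{fb}, the results above have not been
formalized. Their proofs use no computer calculation. The arguments and the
text were produced by an AI system.

Two questions remain open here. Theorem~\ref{thm:double} does not cover a
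cycle containing two cut vertices that are not antipodal, and we do not
know whether $\stack=\astack$ holds for all bipartite cacti. Also,
Theorems~\ref{thm:counter} and~\ref{thm:general} place the largest ratio
$\stack(G)/\astack(G)$ on $\nu$ vertices between $1479/1478-o(1)$, along
the orders $\nu=14k+6$, and $O(\log\nu)$. We do not know whether this ratio
is bounded.

\end{document}
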